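\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{{\rm e}}
\newcommand{\li}{\operatorname{li}}

\title{Exact almost sure bounds\\ for the random sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi_{\mathcal R}$ be the counting function of the Banks--Ford--Tao model of the primes. We show that, almost surely,
$$
\limsup_{x\to+\infty}\frac{|\pi_{\mathcal R}(x)-\li(x)|}{\sqrt{2x\log\log x/\log x}}=\sqrt{\gamma+\e^{-\gamma}-1}.
$$
We also find the exact size of the largest errors in intervals of length $x^\theta$, for every $0<\theta<1$. It is $\sqrt2(1-\theta)x^{\theta/2}$ when $\theta\leqslant \e^{-\gamma}$. Montgomery's conjecture on progressions holds in the model for moduli up to $x^{1-\varepsilon}$, with no loss in the error term. The results on intervals are proved as well for a random shift of the multiplicative function $(-1)^{\omega(n)}$.
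\end{abstract}

\section{Introduction}

A multiplicative function can be randomized in two ways. The first, due to Wintner \cite{Wi}, keeps the divisibility relations and draws the values $f(p)$ at random. Write $\log_k$ for the $k$-th iterate of the logarithm. Lau--Tenenbaum--Wu \cite{LTW} bounded the partial sums of such a function almost surely by $\sqrt x(\log_2x)^{2+\varepsilon}$. Caich \cite{Ca} lowered the exponent to $3/4+\varepsilon$ by applying an exponential inequality to a martingale indexed by the primes. Durkan--Pearce-Crump \cite{DP} and Verreault \cite{Ve} have since reached $1/4+\varepsilon$, which is optimal by a theorem of Harper \cite{Ha}.

This article is about the second way, which keeps the values and randomizes the divisibility relations. Let $(a_p)$ be independent, with $a_p$ uniform modulo the prime $p$, and replace the condition $p\mid n$ by $n\equiv a_p \pmod p$. We consider
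\begin{equation}\label{model}
f_\beta(n):=\prod_{p\leqslant z(n)}\big(1-\beta\,\1_{n\equiv a_p\,(\mathrm{mod}\,p)}\big)
\end{equation}
in the following two cases.

\begin{itemize}
\item For $\beta=1$, let $z(n)$ be the largest prime such that $\prod_{p\leqslant z(n)}(1-1/p)^{-1}\leqslant\log n$, with $z(n)=2$ for $n<8$. Then $z(n)\sim n^{\e^{-\gamma}}$, where $\gamma$ is Euler's constant. The set $\mathcal R=\{n\geqslant8:f_1(n)=1\}$ is the model of the primes introduced by Banks--Ford--Tao \cite{BFT}. Unlike Cram\'er's model, it satisfies the Hardy--Littlewood conjectures.
\item For $\beta=2$, let $z(n)=n$. Then $f_2$ is a random shift of $(-1)^{\omega(n)}$, which is recovered by taking every $a_p$ equal to $0$.
\end{itemize}

Let $\pi_{\mathcal R}(x)=|\mathcal R\cap[1,x]|$ and $\li(x)=\int_2^{\max(x,2)}{\rm d}t/\log t$. Banks--Ford--Tao \cite[Theorem 1.4]{BFT} proved the Riemann hypothesis for their model, in the form $\pi_{\mathcal R}(x)-\li(x)\ll\sqrt x(\log x)^{3/2+\varepsilon}$ almost surely. Our first result gives the true size of this error. Each statement containing $\pm$ holds for both signs.

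\begin{theorem}\label{thmLIL}
Almost surely,
\begin{align*}
\limsup_{x\to+\infty}\ \pm\frac{\pi_{\mathcal R}(x)-\li(x)}{\sqrt{2x\log_2x/\log x}}&=\sqrt{\gamma+\e^{-\gamma}-1},\\
\limsup_{x\to+\infty}\ \pm\frac{\sum_{n\leqslant x}f_2(n)}{\sqrt{2x\log_2x}}&=\sqrt{1-\frac{\e^{-4\gamma}}{24}}.
\end{align*}
\end{theorem}

Thus $f_2$ obeys a law of Khinchine's type, which Wintner's function does not. For independent summands both constants would be $1$, whereas $\gamma+\e^{-\gamma}-1=0.1386\ldots$

For short intervals, put
$$
\Delta(x,h):=\begin{cases}\pi_{\mathcal R}(x)-\pi_{\mathcal R}(x-h)-\li(x)+\li(x-h)&(\beta=1),\\ \sum_{x-h<n\leqslant x}f_2(n)&(\beta=2).\end{cases}
$$
For $0\leqslant\theta\leqslant1$ let
$$
\lambda_1(\theta):=\begin{cases}1-\theta&(\theta\leqslant \e^{-\gamma}),\\ 1+\e^{-\gamma}+\theta(\gamma-2+\log\theta)&(\theta>\e^{-\gamma}),\end{cases}
\qquad \lambda_2(\theta):=1-\frac{\e^{-4\gamma}\theta^4}{24}.
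$$
These functions are continuous and positive. We set
$$
\sigma(x,h)^2:=\lambda_\beta\Big(\frac{\log h}{\log x}\Big)\,h\,(\log x)^{\beta-2}.
$$

\begin{theorem}\label{thmshort}
Let $\beta\in\{1,2\}$ and $0<\theta<1$. Almost surely,
\begin{equation}\label{extreme}
\limsup_{x\to+\infty}\ \pm\frac{\Delta(x,x^\theta)}{\sigma(x,x^\theta)\sqrt{2(1-\theta)\log x}}=1.
\end{equation}
Moreover, almost surely, for every real $t$ the integers $x$ with $\Delta(x,x^\theta)\leqslant t\,\sigma(x,x^\theta)$ have natural density $(2\pi)^{-1/2}\int_{-\infty}^t\e^{-u^2/2}\,{\rm d}u$.
\end{theorem}

For $\beta=1$ and $\theta\leqslant\e^{-\gamma}$, the second assertion is the law that Montgomery--Soundararajan \cite{MS} conjectured for the primes, with the same variance. The first says that this law remains accurate for the most extreme intervals:
$$
\limsup_{x\to+\infty}\ \pm\frac{\Delta(x,x^\theta)}{x^{\theta/2}}=\sqrt2\,(1-\theta).
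$$
In this range the model therefore predicts that the largest values of $|\psi(x+h)-\psi(x)-h|$, for $h=x^\theta$, are asymptotic to $\sqrt{2h}\log(x/h)$. This would sharpen Conjecture 13.4 of Montgomery--Vaughan \cite{MV2}, where the bound is $O(h^{1/2}x^\varepsilon)$.

The upper bounds are uniform, and they extend to progressions. Let $\pi_{\mathcal R}(x;q,b)$ count the $n\leqslant x$ in $\mathcal R$ with $n\equiv b\pmod q$. The reduced classes of the model are the $b$ with $b\not\equiv a_p\pmod p$ for all $p\mid q$. We call them \emph{admissible}.

\begin{theorem}\label{thmupper}
Let $\varepsilon>0$. Almost surely, the following hold for all large $x$.
\begin{enumerate}
\item[(i)] For $\beta\in\{1,2\}$ and all $x^\varepsilon\leqslant h\leqslant x$,
$$
|\Delta(x,h)|\leqslant(1+\varepsilon)\,\sigma(x,h)\sqrt{2\log\big((x\log x)/h\big)}.
$$
\item[(ii)] For all $q\leqslant x^{1-\varepsilon}$ and all admissible $b$,
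$$
\Big|\pi_{\mathcal R}(x;q,b)-\frac{\li(x)}{\varphi(q)}\Big|\leqslant3\sqrt{\frac{x}{\varphi(q)}}.
$$
\end{enumerate}
\end{theorem}

Part (i) has the shape of the Cs\"org\H o--R\'ev\'esz law for Brownian increments \cite{CR}. Part (ii) is the analogue of Montgomery's conjecture (see \cite{FG}) without its factor $x^\varepsilon$, and it implies the Elliott--Halberstam conjecture for $\mathcal R$. Some lower bound on $h$ is needed because of Maier's phenomenon, discussed for $\mathcal R$ in \cite{BFT}. All these theorems concern the models \eqref{model}. They prove nothing about the primes themselves, nor about Wintner's model.

Apart from \cite{BFT}, the closest earlier work concerns reduced residues in a random interval. Their variance was studied by Hausman--Shapiro \cite{HS}. Gorodetsky \cite{Go} evaluated it for a fixed sifting level, and $\lambda_1$ is his function after a change of variable. Moments of fixed order were bounded by Montgomery--Vaughan \cite{MV} and compared with Gaussian moments in \cite{MS}. Intervals of polylogarithmic length in the random sieve are studied in \cite{BFT,Fre,Jha}. Here we need the Gaussian tail, with its exact constant, down to probabilities $x^{-A}$. At that level, moments of fixed order lose a power of $x$. The required estimate is Proposition \ref{tail}.

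\section{Sketch of the proof}

The general scheme is that of Caich \cite{Ca}. We reveal the primes in increasing order, apply an exponential inequality on the event that the conditional variance is under control, and conclude with test points and the Borel--Cantelli lemma. Martingales indexed by the primes are also used in \cite{BFT}.

Let $M$ be a centred sum of length $H\geqslant x^\varepsilon$, and write $M=\sum_pX_p$ as a sum of martingale differences. For a suitable $D=x^{o(1)}$ we split
$$
M=M^{(0)}+M^{(1)},\qquad M^{(0)}=\sum_{p\leqslant D}X_p,\qquad M^{(1)}=\sum_{p>D}X_p.
$$
The sum $M$ has a Fourier expansion over fractions with squarefree denominators. The conditional variance of $M^{(1)}$ is a quadratic form in which the two denominators always share a factor larger than $D$. Our main tool, Proposition \ref{key}, says that every such form lies within $HD^{-1/4}$ of its mean, outside an event of probability $O(x^{-A})$. So the conditional variance is essentially deterministic, in contrast with Wintner's model. The proof applies the fundamental lemma of Montgomery--Vaughan to the quadratic form instead of the sum itself.

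It remains to show that $M^{(0)}$ is negligible with the same probability. Each $X_p$ is again a martingale in the smaller primes, so a self-normalized inequality can be iterated, at the cost of a power of $\log x$ per step. We stop when the product of the extracted primes exceeds $D$, and Proposition \ref{key} applies once more. The scarcity of smooth numbers pays for the accumulated cost.

The lower bounds follow from a second moment argument on exponential martingales.

\section{Preliminary results}

\subsection{Notation}

We write $P^+(n)$ and $P^-(n)$ for the largest and the least prime factor of $n$, with $P^+(1)=1$. Also $e(t)=\e^{2\pi it}$, $\|t\|$ is the distance from $t$ to $\mathbb Z$, $\|\cdot\|_k$ is the norm of $L^k(\PP)$, and $c_r(n)$ is the Ramanujan sum. The operator $\E_p$ averages over $a_p$ alone.

Throughout, $\varepsilon>0$ is fixed, implied constants may depend on it, $x$ is large, and $x^\varepsilon\leqslant H\leqslant x$. We put
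$$
\ell:=\Big\lfloor\frac{\log_2x}{\sqrt{\log_3x}}\Big\rfloor,\qquad D:=x^{1/\ell}.
$$
Thus $D=x^{o(1)}$, and $D$ exceeds every fixed power of $\log x$.

An event is \emph{overwhelming} if it fails with probability $O_A(x^{-A})$ for every $A$, uniformly in the other parameters. An intersection of $x^{O(1)}$ overwhelming events is overwhelming. We shall also use the following remark.
\begin{itemize}
\item[$(*)$] If an event is overwhelming and $d\leqslant x$ is squarefree, then it is overwhelming that the event holds after every modification of $(a_p)_{p\mid d}$.
\end{itemize}
Indeed, the probability of failure is multiplied by at most $d$.

Let $Q=\prod_{p\leqslant x}p$, and let $a$ be the class modulo $Q$ defined by the $a_p$. The summation variables $d,g,m,r$ run over divisors of $Q$. A \emph{frequency} is a fraction $\xi\in\mathbb Q/\mathbb Z$ whose denominator $d(\xi)$ divides $Q$. The random variables $\chi_\xi:=e(-a\xi)$ are orthonormal. We set $F(0)=0$ and
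$$
F(\xi):=\min(H,\|\xi\|^{-1})\quad(\xi\neq0),\qquad \Phi(\xi):=\frac{2^{\omega(d(\xi))}}{d(\xi)}F(\xi).
$$

\subsection{Known tools}

\begin{lemma}\label{mart}
Let $(Z_j)$ be a finite sequence of bounded real martingale differences for a filtration $(\mathcal F_j)$. Put $S=\sum Z_j$ and $C=\sum\E[Z_j^2\,|\,\mathcal F_{j-1}]$, and let $t,v,b>0$.
\begin{enumerate}
\item[(i)] For $k\geqslant2$, we have $\|S\|_k^2\ll_k\sum\|Z_j\|_k^2$.
\item[(ii)] $\PP\big[|S|\geqslant t,\ C+\sum Z_j^2\leqslant v\big]\leqslant2\exp(-t^2/(2v))$.
\item[(iii)] If $|Z_j|\leqslant B_j$ with $(B_j)$ predictable, then
$$\PP\big[|S|\geqslant t,\ C\leqslant v,\ \max B_j\leqslant b\big]\leqslant2\exp\big(-t^2/(2v+2bt)\big).$$
\item[(iv)] If $|Z_j|\leqslant b\leqslant1$ and $C\leqslant v$ almost surely, then $\E[\e^{S-C/2}]=\e^{O(bv)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the inequalities of Burkholder \cite{Bu} and Minkowski. Part (ii) is Theorem 2.1 of Bercu--Touati \cite{BT}. Part (iii) is Freedman's inequality \cite{Fr} applied to $Z_j\1_{B_j\leqslant b}$. For (iv), the variable $\e^S/\prod\E[\e^{Z_j}\,|\,\mathcal F_{j-1}]$ has mean $1$, and $\log\E[\e^{Z_j}\,|\,\mathcal F_{j-1}]=(\frac12+O(b))\E[Z_j^2\,|\,\mathcal F_{j-1}]$.
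\end{proof}

\begin{lemma}\label{Fsum}
If the points $\xi_j$ are $\delta$-separated modulo $1$, then $\sum_jF(\xi_j)\ll H+\delta^{-1}\log x$. For every $d\geqslant1$,
$$
\sum_{b\bmod d}F(b/d)\ll d\log x,\qquad\sum_{b\bmod d}F(b/d)^2\ll d\min(d,H).
$$
\end{lemma}
\begin{proof}
Compare the sums with integrals. For the last two, recall that $F(0)=0$, so that $F(b/d)\leqslant\min(d,H)$.
\end{proof}

\begin{lemma}\label{MV}
For $r>1$ let $V_r$ be a linear combination of the $\chi_\xi$ with $d(\xi)=r$. Suppose that $\|V_r\|_2\leqslant B\,12^{\omega(r)}/\sqrt r$. Then, for every even $k\geqslant2$,
$$
\E\Big[\Big|\sum_{r>1}V_r\Big|^k\Big]\leqslant B^k\exp(2\cdot13^k\log_2x).
$$
\end{lemma}
\begin{proof}
This is a form of the fundamental lemma of \cite{MV}. Expand the $k$-th power. Since $\E_pV_r=0$ for $p\mid r$, a tuple $(r_1,\dots,r_k)$ contributes only if every prime factor of $R=[r_1,\dots,r_k]$ divides at least two of the $r_i$. The $\ell^1$ norm of a product of two or more sequences is at most the product of their $\ell^2$ norms. Applying this to one prime at a time gives
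$$
\frac1R\sum_{a\bmod R}\prod_i|V_{r_i}|\leqslant\frac1R\prod_i\Big(\sum_{a\bmod r_i}|V_{r_i}|^2\Big)^{1/2}\leqslant\frac{B^k}R\prod_i12^{\omega(r_i)}.
$$
The sum over all tuples is at most $B^k\prod_{p\leqslant x}(1+13^k/p)$.
\end{proof}

\subsection{New tools}

\begin{prop}\label{key}
Let $V=\sum_{\eta,\eta'}v(\eta,\eta')\chi_{\eta+\eta'}$, where the coefficients are deterministic and satisfy $|v(\eta,\eta')|\leqslant\Phi(\eta)\Phi(\eta')$. Suppose that $v(\eta,\eta')=0$ unless $\gcd(d(\eta),d(\eta'))>D$. Then the event
$$
|V-\E[V]|\leqslant HD^{-1/4}
$$
is overwhelming.
\end{prop}
\begin{proof}
Let $V_r$ collect the terms with $d(\eta+\eta')=r$, so that $V_1=\E[V]$. It is enough to prove
\begin{equation}\label{comp}
\sqrt r\,\|V_r\|_2\ll12^{\omega(r)}HD^{-1/3}\qquad(r>1).
\end{equation}
Indeed, given an integer $A\geqslant1$, take $k=12(A+1)\ell$. Since $k=o(\log_2x)$, Lemma \ref{MV} and Markov's inequality bound the probability of failure by $x^{o(1)}D^{-k/12}\ll x^{-A}$.

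Fix $r>1$. Every frequency is uniquely a sum of components $\eta_p\in p^{-1}\mathbb Z/\mathbb Z$. Given a pair with $d(\eta+\eta')=r$, write $r=r_1r_2s$. Here $r_1$ collects the $p\mid r$ with $\eta'_p=0$, $r_2$ those with $\eta_p=0$, and $s$ the others. Let $g$ be the product of the $p\nmid r$ with $\eta_p=-\eta'_p\neq0$. Then $d(\eta)=r_1sg$ and $d(\eta')=r_2sg$. We may assume $sg>D$, and we have
\begin{equation}\label{vbound}
|v(\eta,\eta')|\leqslant\frac{4^{\omega(r)}4^{\omega(g)}}{rsg^2}F(\eta)F(\eta').
\end{equation}
Fix one of the $3^{\omega(r)}$ factorizations of $r$, and a set $\mathcal S$ of values of $g$. For $d(\xi)=r$, let $U(\xi)$ be the sum of $F(\eta)F(\eta')$ over the corresponding pairs with $\eta+\eta'=\xi$. We give two bounds for $|U|^2:=\sum_\xi U(\xi)^2$.

For fixed $\xi$, the component of $\eta$ at the primes of $r_1$ is determined. So the possible $\eta$ are $\delta$-separated, and so are the $\eta'$. We may take $\delta^{-1}=4sG^2$ if $\mathcal S\subset[G,2G)$, and $\delta^{-1}=sg$ if $\mathcal S=\{g\}$. One of $\|\eta\|,\|\eta'\|$ is at least $\|\xi\|/2$, whence $F(\eta)F(\eta')\leqslant2F(\xi)(F(\eta)+F(\eta'))$. Lemma \ref{Fsum} gives
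\begin{equation}\label{U1}
|U|\ll\sqrt{rH}\,(H+\delta^{-1})\log x.
\end{equation}

For the second bound let $\mathcal S\subset[G,2G)$. We view $U$ as the image of the vector $(F(\eta'))_{\eta'}$ under the matrix whose $(\xi,\eta')$ entry is $F(\xi-\eta')$ when $(\xi-\eta',\eta')$ is one of our pairs, and $0$ otherwise. Its row sums are $\ll(H+sG^2)\log x$. A given $\eta'$ determines $g$, and then $d(\xi-\eta')=r_1sg$, so the column sums are $\ll r_1sG\log x$. The vector has squared norm $\ll r_2sG^2H$. By Schur's test,
\begin{equation}\label{U2}
|U|^2\ll rsG^3H(H+sG^2)(\log x)^2.
\end{equation}

By \eqref{vbound}, the contribution of $\mathcal S$ to $4^{-\omega(r)}\sqrt r\,\|V_r\|_2$ is at most
$$
\frac{|U|}{s\sqrt r}\max_{g\in\mathcal S}\frac{4^{\omega(g)}}{g^2}.
$$
We divide the $g\leqslant H$ into $O(\log x)$ dyadic ranges and use $4^{\omega(g)}\ll g^{1/10}$. If $sG^2\leqslant H$, then by \eqref{U2} the contribution is
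$$\ll G^{1/10}H(sG)^{-1/2}\log x\ll HD^{-2/5}\log x.$$
If $sG^2>H$, then by \eqref{U1} it is $\ll H^{3/5}\log x$. The $g>H$ are taken one at a time. By \eqref{U1} they contribute in total
$$
\ll\sqrt H\log x\sum_{g\mid Q}\frac{4^{\omega(g)}}g\ll\sqrt H(\log x)^5.
$$
Adding these bounds over the ranges and the factorizations proves \eqref{comp}.
\end{proof}

The next lemma adapts the usual second moment method to martingales.

\begin{lemma}\label{many}
For $1\leqslant i\leqslant N$, let $(Z_p^i)_p$ be finite sequences of bounded real martingale differences for one filtration, with predictable bounds $|Z_p^i|\leqslant B_p^i$. Let $S_i=\sum_pZ_p^i$, and let $C_{ij}$ be the sum over $p$ of the conditional expectations of $Z_p^iZ_p^j$ given the past. Let $\mathcal G$ be an event on which
$$
\max_{i,p}B_p^i\leqslant b,\qquad|C_{ii}-1|\leqslant\tau,\qquad C_{ij}\leqslant c_{ij}\quad(i\neq j),
$$
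where $b$, $\tau\in[0,1]$ and $c_{ij}\geqslant0$ are deterministic. Put $E_i(s)=\exp(sS_i-s^2C_{ii}/2)$.
\begin{enumerate}
\item[(i)] For fixed real $s$ and $b$ small enough,
$$
\E\Big[\1_{\mathcal G}\Big(\frac1N\sum_iE_i(s)-1\Big)^2\Big]\ll_sb+\PP[\overline{\mathcal G}]^{1/2}+\frac1N+\frac1{N^2}\sum_{i\neq j}c_{ij}.
$$
\item[(ii)] Suppose that $N\to+\infty$, $\tau\to0$, $b\leqslant(\log N)^{-2}$, $N\PP[\overline{\mathcal G}]\to0$ and $\sum_{i\neq j}N^{2c_{ij}}\leqslant(1+o(1))N^2$. Then, for fixed $0<\delta<1/2$,
$$
\PP\Big[\max_iS_i\geqslant(1-2\delta)\sqrt{2\log N}\Big]\to1.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $Z_p^i$ by $0$ from the first $p$ at which either $B_p^i>b$ or the partial sum defining $C_{ii}$ exceeds $1+\tau$. This rule is predictable and changes nothing on $\mathcal G$. We may thus assume that $|Z_p^i|\leqslant b$ and $C_{ii}\leqslant1+\tau$ everywhere, and that $c_{ij}\leqslant2$. Lemma \ref{mart}(iv), applied to $sZ^i$ and to $s(Z^i+Z^j)$, gives for $2b|s|\leqslant1$
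\begin{equation}\label{expo}
\E[E_i(s)]=\e^{O(b|s|^3)},\qquad\E\big[E_i(s)E_j(s)\e^{-s^2C_{ij}}\big]=\e^{O(b|s|^3)}.
\end{equation}
In particular $\E[E_i(s)^2]\ll_s1$, and $\E[\1_{\mathcal G}E_i(s)E_j(s)]\leqslant\exp(s^2c_{ij}+O(b|s|^3))$ for $i\ne j$. Part (i) follows by expanding the square and bounding $\E[\1_{\overline{\mathcal G}}E_i(s)]$ by Cauchy--Schwarz.

For (ii), let $t=\sqrt{2\log N}$, $s=(1-\delta)t$ and $\mathcal A_i=\{|S_i-sC_{ii}|\leqslant\delta t/2\}$. The errors in \eqref{expo} are $o(1)$. From
$$E_i(s)\e^{\pm(S_i-sC_{ii})}=E_i(s\pm1)\e^{C_{ii}/2}$$
we get $\E[\1_{\overline{\mathcal A_i}}E_i(s)]\ll\e^{-\delta t/2}$. On $\mathcal A_i$ we have $E_i(s)\leqslant N^{1-\delta+o(1)}$. Therefore $W=N^{-1}\sum_i\1_{\mathcal A_i\cap\mathcal G}E_i(s)$ satisfies $\E[W]=1+o(1)$ and
$$
\E[W^2]\leqslant N^{-\delta+o(1)}+\frac{1+o(1)}{N^2}\sum_{i\neq j}N^{2c_{ij}}\leqslant1+o(1).
$$
Hence $\PP[W>0]\to1$. Finally, $S_i\geqslant(1-2\delta)t$ on $\mathcal A_i\cap\mathcal G$ when $N$ is large.
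\end{proof}

\section{Reduction of the problem}

\subsection{Setting up the sums}

Let $\beta\in\{1,2\}$ and $1\leqslant q\leqslant x$. Let $I$ be a set of at most $H$ consecutive integers, and let $z:I\to[1,x]$ be any nondecreasing function. A \emph{sieve sum of length $H$} is
$$
M=\sum_{n\in I}\big(f(n)-\E[f(n)]\big),\qquad f(n)=\prod_{p\leqslant z(n),\ p\nmid q}\big(1-\beta\,\1_{n\equiv a_p\,(\mathrm{mod}\,p)}\big).
$$
Let $M(x,h)$ be the sieve sum of $f_\beta$ over $(x-h,x]$. We have $\E[f_2(n)]=0$ for $n\geqslant2$. Since $\e^{-\gamma}>0.56$, the definition of $z(n)$ gives $\E[f_1(n)]=1/\log n+O(n^{-0.56})$. Hence, for $h\geqslant 1$,
\begin{equation}\label{DM}
\Delta(x,h)=M(x,h)+O(h^{0.44}),
\end{equation}
and it suffices to study sieve sums.

The factor of $f(n)$ at $p$ equals $(1-\beta/p)-(\beta/p)c_p(n-a_p)$. So $f(n)=\sum_rw_r(n)c_r(n-a)$, where
$$
w_r(n):=\1_{(r,q)=1}\1_{P^+(r)\leqslant z(n)}\frac{(-\beta)^{\omega(r)}}r\prod_{p\leqslant z(n),\ p\nmid rq}\Big(1-\frac\beta p\Big).
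$$
Put $\alpha(0)=0$, and $\alpha(\xi)=\sum_{n\in I}w_{d(\xi)}(n)e(n\xi)$ for $\xi\ne0$. The function $w_r$ has constant sign and is supported on an interval, where $|w_r|$ is nonincreasing. By partial summation,
\begin{equation}\label{four}
M=\sum_\xi\alpha(\xi)\chi_\xi,\qquad|\alpha(\xi)|\leqslant F(\xi)\max_n|w_{d(\xi)}(n)|\leqslant\Phi(\xi).
\end{equation}
Let $T_r$ be the part of this sum with $d(\xi)=r$. It is real, and Lemma \ref{Fsum} gives
\begin{equation}\label{crude}
|T_r|\ll2^{\omega(r)}\log x,\quad\E[T_r^2]\ll4^{\omega(r)}\min(1,H/r),\quad\E[M^2]\ll H(\log x)^4.
\end{equation}

By convention, let $P^-(1)$ be the least prime above $D$. Define
\begin{equation}\label{tree}
X_d:=\sum_{P^+(m)<P^-(d)}T_{dm},\qquad\text{so that}\qquad X_d=T_d+\sum_{p<P^-(d)}X_{dp}.
\end{equation}
Here $X_{dp}$ depends only on the $a_{p'}$ with $p'\mid d$ or $p'\leqslant p$, and $\E_pX_{dp}=0$. Given $a\bmod d$, the $X_{dp}$ are therefore martingale differences, with conditional variances $\E_p[X_{dp}^2]$. We have
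$$
M=M^{(0)}+M^{(1)},\qquad M^{(0)}:=X_1=\sum_{p\leqslant D}X_p,\qquad M^{(1)}:=\sum_{D<p\leqslant x}X_p.
$$
For $d>1$, the sum over $m$ in \eqref{tree} restores the factors of $f(n)$ at the primes below $P^-(d)$, and these lie in $[-1,1]$. Thus $|X_d|\leqslant2^{\omega(d)}d^{-1}\sum_{n\in I}|c_d(n-a)|$. Since $\sum_{n\bmod d}|c_d(n)|=2^{\omega(d)}\varphi(d)$, we get
\begin{equation}\label{leaf}
|X_d|\leqslant2^{\omega(d)}H\quad(d>1),\qquad|X_d|\leqslant4^{\omega(d)}\quad(d>H).
\end{equation}

\subsection{The variance}

In this subsection we assume that $z(n)\geqslant x^{\varepsilon/8}$ on $I$. When $P^+(r)\leqslant z(n)$, we can write
\begin{equation}\label{factor}
w_r(n)=\kappa(r)\Theta(n),\qquad\Theta(n):=\prod_{2<p\leqslant z(n),\ p\nmid q}\Big(1-\frac\beta p\Big)\ll\Big(\frac q{\varphi(q)\log x}\Big)^\beta.
\end{equation}
Here $\kappa(r)$ does not depend on $n$, and $|\kappa(r)|\leqslant\nu(r)/r$ with $\nu(r):=\mu(r)^2\prod_{p\mid r}\beta(1+6/p)$. The standard bound for nonnegative multiplicative functions \cite[Chapter III.3]{Te} gives $\sum_{r\leqslant R}\nu(r)^2\ll R(\log2R)^{\beta^2-1}$.

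Note that $\beta^2-1-2\beta=\beta-3$ for $\beta\in\{1,2\}$. By \eqref{four} and Lemma \ref{Fsum}, we get, uniformly for $2\leqslant L\leqslant x$,
\begin{equation}\label{low}
\sum_{r\leqslant HL}\E[T_r^2]\ll\Big(\frac q{\varphi(q)}\Big)^{4}H(\log x)^{\beta-3}\log L.
\end{equation}
Using $|c_r(k)|\leqslant\sum_{d\mid(r,k)}d$, we also have, for $k\neq0$,
\begin{equation}\label{high}
\sum_{r>HL}\frac{\nu(r)^2}{r^2}|c_r(k)|\leqslant\sum_{d\mid k}\frac{\nu(d)^2}d\sum_{m>HL/d}\frac{\nu(m)^2}{m^2}\ll\frac{(\log x)^3}{HL}\sum_{d\mid k}\nu(d)^2.
\end{equation}

Take $L=(\log x)^{10}$. For $r>HL$ we use
$$\E[T_r^2]=\sum_{n,n'\in I}w_r(n)w_r(n')c_r(n-n').$$
By \eqref{high}, the terms $n\neq n'$ contribute $O(H(\log x)^7/L)$ in total. Hence
\begin{equation}\label{var}
\E[M^2]=\sum_{n\in I}\sum_{r>HL}w_r(n)^2\varphi(r)+O\big(H(\log x)^{\beta-3}(\log_2x)^5\big).
\end{equation}
Without the restriction on $r$, the inner sum would equal $\E[f(n)^2]$.

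\begin{lemma}\label{variance}
Uniformly for $x^\varepsilon\leqslant h\leqslant x$, we have $\E[M(x,h)^2]\sim\sigma(x,h)^2$.
\end{lemma}
\begin{proof}
Integers $n\leqslant x/(\log x)^{10}$ occur only if $h>x/2$, and by \eqref{crude} they can then be discarded. For the others, $\log n\sim\log x$ and $\E[f_\beta(n)^2]\sim(\log x)^{\beta-2}$.

The weights $w_r(n)^2\varphi(r)/\E[f_\beta(n)^2]$ form the law of a random squarefree integer $\mathbf r$. The primes $p\leqslant z=z(n)$ divide it independently, with probabilities $\beta^2/p+O(p^{-2})$. By Mertens' theorem, for $s\geqslant0$,
$$
\E\big[\mathbf r^{-s/\log z}\big]\longrightarrow\exp\Big(-\beta^2\int_0^1\frac{1-\e^{-st}}t\,{\rm d}t\Big)\qquad(z\to+\infty).
$$
This is the Laplace transform of the $\beta^2$-fold convolution of $\e^{-\gamma}\varrho$, where $\varrho$ is Dickman's function \cite[Chapter III.5]{Te}. The limit law is continuous, so the distribution function of $\log\mathbf r/\log z$ converges uniformly.

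Let $\theta=\log h/\log x$. For $\beta=1$ we have $\log z\sim\e^{-\gamma}\log x$, so
$$\PP[\mathbf r>HL]=1-\e^{-\gamma}\int_0^{\e^\gamma\theta}\varrho(t)\,{\rm d}t+o(1)$$
with $H=|I|\sim h$. This is $\lambda_1(\theta)+o(1)$, because $\varrho=1$ on $[0,1]$ and $\varrho(t)=1-\log t$ on $[1,2]$. For $\beta=2$ the limit density on $[0,1]$ is $\e^{-4\gamma}t^3/6$, which gives $\lambda_2(\theta)+o(1)$. We conclude by \eqref{var}.
\end{proof}

\section{Bounding $M^{(0)}$}

\begin{prop}\label{small}
For every sieve sum of length $H$, the event $|M^{(0)}|\leqslant\sqrt H(\log x)^{-5}$ is overwhelming. In particular $\E[(M^{(0)})^2]\ll H(\log x)^{-10}$.
\end{prop}

The second assertion follows from the first and \eqref{leaf}. Put $y=(\log x)^{100}$ and $K=(\log x)^2$. Let $\mathcal D$ be the set of squarefree integers, including $1$, whose prime factors all lie in $(y,D]$. For $d\in\mathcal D$ we have
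\begin{equation}\label{cost}
(2K)^{\omega(d)}\leqslant d^{3/100}.
\end{equation}

\subsection{One step of the iteration}

\begin{lemma}\label{step}
Let $d\in\mathcal D$ with $d\leqslant D$. The following event is overwhelming:
\begin{equation}\label{onestep}
X_d^2\leqslant3H^{1-1/400}+K\sum_{y<p<P^-(d)}\big(X_{dp}^2+\E_p[X_{dp}^2]\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $X_d=Y+S$, with $Y=T_d+\sum_{p\leqslant y}X_{dp}$ and $S=\sum_{y<p<P^-(d)}X_{dp}$.

Fix $k\geqslant2$. By Lemma \ref{mart}(i) there is a constant $C_k\geqslant1$ such that
$$
\|X_r\|_k^2\leqslant C_k\Big(\|T_r\|_k^2+\sum_{p<P^-(r)}\|X_{rp}\|_k^2\Big)
$$
for all $r$, and the analogous inequality holds for $Y$. Starting from $Y$, apply this to each $X_{dm}$ that appears, as long as $m\leqslant H$. The terms left at the end have $H<m\leqslant Hy$. By \eqref{crude} and \eqref{leaf},
$$
\|Y\|_k^2\ll(\log x)^2\sum_{m\leqslant Hy,\ P^+(m)\leqslant y}C_k^{\omega(m)+1}16^{\omega(dm)}.
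$$
Each summand is $x^{o(1)}$. By Rankin's method, their number is at most
$$(Hy)^{100/101}\prod_{p\leqslant y}(1+p^{-100/101})=H^{100/101+o(1)}.$$
So $\|Y\|_k^2\ll_kH^{1-1/200}$. As $k$ is arbitrary, the event $Y^2\leqslant H^{1-1/400}$ is overwhelming.

Let $W$ be the sum over $p$ in \eqref{onestep}, and suppose that $S^2>K(1+W)/2$. Since $|S|\leqslant x^2$ by \eqref{leaf}, there is a power of two $v\in[1,x^4]$ with $W\leqslant v$ and $S^2\geqslant Kv/4$. By Lemma \ref{mart}(ii), this has probability $\ll\e^{-K/8}\log x$. The lemma follows from $X_d^2\leqslant2Y^2+2S^2$.
\end{proof}

\subsection{Proof of Proposition \ref{small}}

Consider the positive operators $\mathsf A_d=\prod_{p\mid d}(\mathrm{Id}+\E_p)$. By $(*)$, it is overwhelming that \eqref{onestep} holds for all $d\leqslant D$ in $\mathcal D$ and all values of $a\bmod d$. On this event,
$$
\mathsf A_d[X_d^2]\leqslant3\cdot2^{\omega(d)}H^{1-1/400}+K\sum_{y<p<P^-(d)}\mathsf A_{dp}[X_{dp}^2].
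$$
We iterate from $d=1$ until $d$ exceeds $D$. With $\mathcal L=\{d\in\mathcal D:d/P^-(d)\leqslant D<d\}$, and using \eqref{cost}, we obtain
\begin{equation}\label{iter}
(M^{(0)})^2\leqslant3D^2H^{1-1/400}+V,\qquad V:=\sum_{d\in\mathcal L}K^{\omega(d)}\mathsf A_d[X_d^2].
\end{equation}

A frequency $\xi$ occurs in at most one $X_d$ with $d\in\mathcal L$. Indeed, $d$ is found by multiplying the prime factors of $d(\xi)$ in decreasing order until the product exceeds $D$. The operator $\mathsf A_d$ multiplies each $\chi_\xi$ by a number in $[1,2^{\omega(d)}]$, and $D<d\leqslant D^2$ on $\mathcal L$. By \eqref{four} and \eqref{cost}, Proposition \ref{key} applies to $D^{-3/50}V$. So the event
\begin{equation}\label{Vconc}
V\leqslant\E[V]+HD^{-1/6}
\end{equation}
is overwhelming.

It remains to bound $\E[V]=\sum_{d\in\mathcal L}(2K)^{\omega(d)}\E[X_d^2]$. For $d\in\mathcal L$ put
$$
p=P^-(d),\qquad u=\frac{\log x}{\log p}\geqslant\ell,\qquad\delta=\frac{\log u}{2\log p}\leqslant\frac1{200}.
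$$
By convexity, $t^\delta\leqslant1+\sqrt u\,\log t/\log p$ for $1\leqslant t\leqslant p$. Hence $\sum_{p'<p}p'^{\,\delta-1}\leqslant\log_2x+O(\sqrt u)$. Since $H/d\geqslant x^{\varepsilon/2}$, \eqref{crude} gives
$$
\E[X_d^2]\ll\sum_{P^+(m)<p}4^{\omega(dm)}\Big(\frac H{dm}\Big)^{1-\delta}\ll4^{\omega(d)}\frac Hd\,u^{-\varepsilon u/4}\,\e^{O(\sqrt u)}(\log x)^4.
$$
Moreover $\omega(d)\leqslant1+\log D/\log p\leqslant2u/\ell$. As $\log u\geqslant\log\ell\sim\log_3x$, we get
$$
(8K)^{\omega(d)}\leqslant\exp\big(O(u\sqrt{\log_3x})\big)=u^{o(u)}.
$$
Finally $\sum_{d\in\mathcal D}1/d\ll\log x$, so $\E[V]\ll H(\log x)^5\ell^{-\varepsilon\ell/5}$. Since $\ell\log\ell\sim\log_2x\sqrt{\log_3x}$, this is $O(H(\log x)^{-11})$. Together with \eqref{iter} and \eqref{Vconc}, this proves the proposition. \hfill$\square$

\section{Bounding $M^{(1)}$}

Let $B_p$ be the maximum of $|X_p|$ over the $p$ values of $a_p$. It is a predictable bound for $X_p$.

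\begin{lemma}\label{large}
Let $M$ and $\widetilde M$ be two sieve sums of length $H$, possibly equal. It is overwhelming that $\max_{p>D}B_p\leqslant\sqrt HD^{-1/9}$ and
$$
\Big|\sum_{p>D}\E_p[X_p\widetilde X_p]-\E[M^{(1)}\widetilde M^{(1)}]\Big|\leqslant HD^{-1/4}.
$$
\end{lemma}
\begin{proof}
The frequencies in $X_p$ and $\widetilde X_p$ satisfy $P^+(d(\xi))=p$, and $\E_p$ multiplies each $\chi_\xi$ by $0$ or $1$. So the second assertion is a case of Proposition \ref{key}. That proposition also applies to $X_p^2$ for a single $p>D$, whose mean is $\ll H(\log x)^4/p$ by \eqref{crude}. The first assertion follows from $(*)$ and a union bound over $p$.
\end{proof}

\begin{prop}\label{tail}
Let $M$ be a sieve sum of length $H$, and let $v\geqslant\max\big(\E[M^2],H(\log x)^{-4}\big)$. For every fixed $A$, and uniformly for $1\leqslant t\leqslant\log x$,
$$
\PP\big[|M|\geqslant t\sqrt v\,\big]\ll_A\e^{-t^2/2}+x^{-A}.
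$$
\end{prop}
\begin{proof}
By orthogonality $\E[(M^{(1)})^2]\leqslant v$. By Proposition \ref{small} and Lemma \ref{large}, it is overwhelming that $|M^{(0)}|\leqslant\sqrt v(\log x)^{-3}$, that $\max_{p>D}B_p\leqslant\sqrt vD^{-1/10}$, and that the conditional variance of $M^{(1)}$ is at most $v(1+D^{-1/10})$. Lemma \ref{mart}(iii) bounds the remaining probability by
$$
2\exp\Big(-\frac{(t-(\log x)^{-3})^2}{2+4tD^{-1/10}}\Big)\ll\e^{-t^2/2}.
$$
\end{proof}

\section{Upper bounds}

In this section we prove Theorem \ref{thmupper}. The previous results are used with $\varepsilon/2$ in place of $\varepsilon$ where necessary.

\subsection{Intervals}

Fix $0<\delta<1/20$. Let $X$ and $H$ be powers of two with $X^\varepsilon/2\leqslant H\leqslant X$, and put $\Lambda=\log((X\log X)/H)$. We treat all intervals $(x-h,x]$ with $X/2<x\leqslant X$, $H/2<h\leqslant H$ and $h\leqslant x$.

The \emph{coarse} test points are the multiples of $\delta H$, and the \emph{fine} ones are the multiples of $H(\log X)^{-10}$. From each end of $(x-h,x]$, move inwards to the first fine point, and then to the first coarse point at distance at least $\delta H$ from it. This cuts the interval into five pieces:
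\begin{itemize}
\item two short pieces, of length at most $H(\log X)^{-10}$;
\item two medium pieces, of length between $\delta H$ and $2\delta H$;
\item a core with coarse endpoints, of length at least $H/4$.
\end{itemize}
The right endpoints of the medium pieces and of the core are $\gg_\delta X$. If $H\leqslant X/4$ this is because $x-h\geqslant X/4$, and otherwise it follows from their lengths. By Lemma \ref{variance}, the core has variance at most $(1+o(1))\sigma(x,h)^2$, and each medium piece at most $5\delta\,\sigma(x,h)^2$.

We apply Proposition \ref{tail} with $X$ in place of $x$. There are $O_\delta(X/H)$ possible cores, and for them we take $t^2=2(1+\delta)\Lambda$. There are $O_\delta(\e^{10\Lambda})$ medium pieces, and for them we take $t^2=26\Lambda$. The short pieces give at most $X^2$ sets of integers. For these we take $t=\log X$ and $v\asymp H(\log X)^{-6}$, as \eqref{crude} allows. Outside an event of probability
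$$
\ll_\delta\frac XH\e^{-(1+\delta)\Lambda}+\e^{-3\Lambda}+X^{-2}\ll\Big(\frac HX\Big)^\delta(\log X)^{-1-\delta},
$$
all our intervals then satisfy
$$|M(x,h)|\leqslant(1+O(\sqrt\delta))\,\sigma(x,h)\sqrt{2\Lambda}.$$
These probabilities are summable over $H$ and $X$. Part (i) follows from the Borel--Cantelli lemma and \eqref{DM}, on taking $\delta$ small.

\subsection{Progressions}

Let $x$ be an integer, $q\leqslant x^{1-\varepsilon}$ and $H=\lceil x/q\rceil$. Let $f(n)$ be the product \eqref{model} for $\beta=1$ with the primes $p\mid q$ omitted. For any $b\bmod q$, let $\Sigma$ be the sum of $f(n)$ over the $n\equiv b\pmod q$ with $x^{\varepsilon/3}<n\leqslant x$. When $b$ is admissible, $\pi_{\mathcal R}(x;q,b)=\Sigma+O(H^{1/3})$.

Write $n=b+qk$. For $p\nmid q$, the classes $(a_p-b)q^{-1}\bmod p$ are independent and uniform. So $\Sigma-\E[\Sigma]$ has the law of a sieve sum of length $H$. We have
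$$
\E[f(n)]=\frac q{\varphi(q)}\E[f_1(n)]\prod_{p\mid q,\ p>z(n)}\Big(1-\frac1p\Big)=\frac q{\varphi(q)\log n}+O\Big(\frac{(\log x)^2}{n^{0.56}}\Big).
$$
Hence $\E[\Sigma]=\li(x)/\varphi(q)+O(H^{0.45})$. Since $f^2=f$, \eqref{var} bounds the variance of $\Sigma$ by $(1+o(1))x/(\varphi(q)\log x)$.

Apply Proposition \ref{tail} with $t^2=7\log x$. There are at most $x^2$ pairs $(q,b)$, so the total probability of failure is $O(x^{-3/2})$. This is summable, and $\sqrt7<3$. Passing to real $x$ costs $O(1)$, so part (ii) follows. \hfill$\square$

\section{Lower bounds and the Gaussian law}

Theorem \ref{thmupper}(i) contains the upper bounds in Theorem \ref{thmLIL} and in \eqref{extreme}. Fix $0<\theta\leqslant1$ and let $X$ be large. We use the previous sections with $X$ in place of $x$ and $\varepsilon=\theta/2$.

Below we choose test points $x_1,\dots,x_N\in[X^{1-o(1)},X]$, with $N\leqslant X$. We set
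$$
M_i=M(x_i,x_i^\theta),\qquad\sigma_i=\sigma(x_i,x_i^\theta),\qquad S_i=M_i^{(1)}/\sigma_i,
$$
and use the notation of Lemma \ref{many}. Let $\mathcal G$ be the overwhelming event on which Proposition \ref{small} and Lemma \ref{large} hold for all these sums and all their pairs. By Lemma \ref{variance}, on $\mathcal G$ we have, uniformly in $i$,
$$
S_i=M_i/\sigma_i+o(1),\qquad C_{ii}=1+o(1),
$$
and we may take $b=(\log X)^{-3}$. It remains to bound the $C_{ij}$. Write $\alpha_i$ for the Fourier coefficients of $M_i$.

\subsection{Proof of Theorem \ref{thmLIL}}

Let $\theta=1$, $N=\lfloor\log X/(\log_2X)^3\rfloor$ and $x_i=X(\log X)^{-20i}$. Then $x_N\geqslant XD^{-o(1)}$. For $i<j$, \eqref{four} and Lemma \ref{Fsum} give
$$
\big|\E[M_i^{(1)}M_j^{(1)}]\big|\leqslant\sum_\xi|\alpha_i(\xi)\alpha_j(\xi)|\ll\sum_r\frac{4^{\omega(r)}}{r^2}\,x_j\,r\log X\ll x_j(\log X)^5.
$$
The error in Lemma \ref{large} is at most $x_iD^{-1/4}\leqslant x_j$, and $\sigma_i\sigma_j\gg x_j(\log X)^9$. So we may take $c_{ij}=(\log X)^{-3}$.

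Lemma \ref{many}(ii) now applies, with $\log N\sim\log_2X$. For fixed $\delta>0$, with probability tending to $1$, some $x_i$ satisfies
$$M(x_i,x_i)\geqslant(1-3\delta)\,\sigma(x_i,x_i)\sqrt{2\log_2x_i}.$$
Therefore this inequality almost surely has arbitrarily large solutions. The same argument applies to $-S_i$. We conclude by \eqref{DM} and the values of $\lambda_1(1)$ and $\lambda_2(1)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thmshort}}

Let $\theta<1$ and $H=\lceil X^\theta\rceil$. Fix $1/2<\rho\leqslant1$. Let $x_1<\dots<x_N$ be the integers of $(X/2,\rho X]$ in a given class modulo $H$, so that $N\asymp X/H$. The intervals $I_i=(x_i-x_i^\theta,x_i]$ are disjoint, and $\sigma_i^2\asymp H(\log X)^{\beta-2}$.

\begin{lemma}\label{cov}
There is $C=C(\theta)$ with the following property. Let $\theta_0=\min(\theta,1-\theta)$ and fix $0<\eta<\theta_0$. For large $X$, one may take $c_{ij}=(\log X)^{-3}$ for all but $N^2X^{7\eta-\theta_0}$ pairs $i\neq j$, and $c_{ij}=C\eta$ for the remaining pairs.
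\end{lemma}
\begin{proof}
On $\mathcal G$ we have
$$
\sigma_i\sigma_jC_{ij}=\sum_\xi\alpha_i(\xi)\overline{\alpha_j(\xi)}+O\big(H(\log X)^{-10}\big).
$$
Let $L=X^\eta$. The frequencies with $d(\xi)\leqslant H/L$ contribute $O(H(\log X)^3/L)$, by \eqref{crude} and Cauchy--Schwarz. Since the intervals are disjoint, \eqref{high} shows that those with $d(\xi)>HL$ contribute at most $X^{o(1)}H/L$.

Let $\Gamma_{ij}$ be the contribution of the range $H/L<d(\xi)\leqslant HL$. By \eqref{low} with $q=1$ and Cauchy--Schwarz, $\Gamma_{ij}\ll\eta\,\sigma_i\sigma_j$, with a constant independent of $\eta$. This gives the bound $C\eta$ for every pair. It remains to count the pairs with $|\Gamma_{ij}|>H/L$.

Fix $i$ and let $j>i$. If $\alpha_i(\xi)\neq0$, then $P^+(d(\xi))\leqslant z(n)$ for all $n\in I_j$. So \eqref{factor} gives
$$
\Gamma_{ij}=\sum_{n\in I_j}\Theta(n)\Psi(n),\qquad\Psi(n):=\sum_{H/L<d(\xi)\leqslant HL}\alpha_i(\xi)\kappa(d(\xi))e(-n\xi).
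$$
Here $0\leqslant\Theta(n)\leqslant1$ and $|\kappa(d(\xi))|\leqslant X^{o(1)}L/H$. By Cauchy--Schwarz, the dual form of the large sieve inequality, and \eqref{crude},
\begin{align*}
\sum_{j>i}|\Gamma_{ij}|^2\leqslant H\sum_{n\leqslant X}|\Psi(n)|^2&\leqslant H(X+H^2L^2)\,\frac{X^{o(1)}L^2}{H^2}\sum_\xi|\alpha_i(\xi)|^2\\
&\leqslant X^{o(1)}L^2(X+H^2L^2).
\end{align*}
The number of $j>i$ with $|\Gamma_{ij}|>H/L$ is therefore at most
$$X^{o(1)}L^6(X/H^2+1)\leqslant NX^{6\eta-\theta_0+o(1)}.$$
Summing over $i$ proves the lemma.
\end{proof}

Take $\eta=\theta_0/(8+2C)$. Then
$$
\sum_{i\neq j}N^{2c_{ij}}\leqslant(1+o(1))N^2,\qquad\sum_{i\neq j}c_{ij}\ll N^2(\log X)^{-3}.
$$
Since $\log N\sim(1-\theta)\log X$, Lemma \ref{many}(ii) gives the lower bound in \eqref{extreme}, exactly as in the previous subsection.

For the Gaussian law, fix rational numbers $s$ and $\rho$, and let $X$ run over the powers of two. Intersect the events $\mathcal G$ over the $H$ classes; the result is still overwhelming. Let $W_X$ be the average of $E_i(s)$ over all the integers of $(X/2,\rho X]$. Lemma \ref{many}(i), applied in each class, and Minkowski's inequality give
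$$
\E\big[\1_{\mathcal G}(W_X-1)^2\big]\ll(\log X)^{-3}.
$$
This is summable. So, almost surely, $\mathcal G$ holds for all large $X$ and $W_X\to1$.

By \eqref{DM}, the average of $\exp\big(s\Delta(x,x^\theta)/\sigma(x,x^\theta)\big)$ over the integers $x\in(X/2,\rho X]$ therefore tends to $\e^{s^2/2}$. Almost surely this holds for all rational $s$ and $\rho$ at once. The empirical laws on these ranges then converge to the standard Gaussian law. Splitting an initial segment of the integers into dyadic ranges, and approximating the last one by a range $(X/2,\rho X]$, we obtain the natural density. \hfill$\square$

\end{document}
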